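\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[subsection]
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
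\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{intro}{Theorem}

\title[Periods of cluster configuration spaces]{Periods of cluster configuration spaces and cyclotomic multiple zeta values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Laurent coefficients of the cluster string integrals of Arkani-Hamed, He, Lam and Thomas. In type $A$ they are known to be linear combinations of multiple zeta values. We prove the corresponding result, to all orders and with uniform weight, for the other three infinite families. Type $C_n$ gives alternating sums, type $D_n$ gives cyclotomic multiple zeta values of level $\lcm(1,\dots,n-1)$, and type $B_n$ gives iterated integrals with poles at the integers. For every connected Dynkin diagram not of type $A$, we exhibit a combination of coefficients whose motivic lift is not a motivic multiple zeta value. Under the period conjecture, multiple zeta values therefore suffice in type $A$ only.
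\end{abstract}

\maketitle

\noindent
{\small 2020 \textit{Mathematics Subject Classification.}\\
Primary 11M32, 13F60. Secondary 11G55, 32G20, 81T30.}

\tableofcontents

\section*{Introduction}

The tree-level amplitude of the open string is an integral over a real cell of the moduli space $\mathfrak{M}_{0,n+3}$. The coefficients of its low energy expansion are rational linear combinations of multiple zeta values, of weight prescribed by the order of the expansion \cite{Ter02,BSST14}. More generally, Brown \cite{Bro09a} proved the conjecture of Goncharov and Manin that all periods of these spaces are expressed by multiple zeta values and $2\pi i$.

Arkani-Hamed, He, Lam and Thomas \cite{AHL21a,AHL21b,AHLT23} showed that this geometry is the case $\Phi=A_n$ of a construction that applies to any Dynkin diagram $\Phi$. Their \emph{cluster configuration space} has a coordinate $u_\gamma$ for each cluster variable of type $\Phi$, and its positive part $P_\Phi$ is a generalized associahedron with a canonical form $\Omega$. The \emph{cluster string integral} is
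\[
\cI_\Phi(X)=\int_{P_\Phi}\Omega\prod_\gamma u_\gamma^{X_\gamma}.
\]
Its residues factorize like those of string amplitudes, and in type $D_n$ its leading term is the planar one-loop integrand of bi-adjoint scalar theory. The interest of the higher terms in types $B$, $C$, $D$ is pointed out in \cite{EGJST21}, and Brown's theorem is one of the motivations for the further generalization in \cite{AFPST25}. Coordinates on these spaces and their topology have been studied in \cite{AHL21b,HLRZ20,HWZZ23}. However, we know of no description to all orders of the numbers that occur outside type $A$, and no answer to the question whether multiple zeta values are enough.

Our first result treats all the remaining infinite families. If $\Phi$ has rank $n$, we say that the Laurent coefficient of a monomial of total degree $k$ in $\cI_\Phi$ has \emph{weight} $n+k$.

\begin{intro}[see Theorem~\ref{thm:classical}]\label{intro:classical}
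Let $\Phi$ be of type $B_n$, $C_n$ or $D_n$. Every Laurent coefficient of weight $w$ of $\cI_\Phi$ at the origin is a rational linear combination of regularized iterated integrals
\[
\int_{0<t_1<\dots<t_w<1}\frac{dt_1}{t_1-\sigma_1}\cdots\frac{dt_w}{t_w-\sigma_w},
\]
where
\begin{enumerate}
\item $\sigma_i\in\Z$ in type $B_n$;
\item $\sigma_i\in\{0,1,-1\}$ in type $C_n$;
\item $\sigma_i=0$ or $\sigma_i^N=1$, with $N=\lcm(1,\dots,n-1)$, in type $D_n$.
\end{enumerate}
At any other integer point the same holds with integrals of length at most $w$, and with coefficients in $\Q(\mu_N)$ in type $D_n$.
\end{intro}

\noindent
The values at positive integer points are the periods over $P_\Phi$ of forms without poles on its boundary. The last assertion is thus the analogue of Brown's theorem for these cells.

Our second result covers all Dynkin diagrams, including the exceptional ones. A proof that a given period is not a combination of multiple zeta values requires a transcendence hypothesis at present; to our knowledge this is so even for $\log 2$. As is customary, we prove an unconditional statement about motivic periods and draw the numerical conclusion from Grothendieck's period conjecture.

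\begin{intro}[see Theorems~\ref{thm:onlyA} and~\ref{thm:level}]\label{intro:onlyA}
Let $\Phi$ be a connected Dynkin diagram not of type $A$. An explicit rational combination of Laurent coefficients of $\cI_\Phi$ at the origin, of weight $4$, $6$ or $8$, is the period of a motivic cyclotomic multiple zeta value which is not a motivic multiple zeta value. If the period conjecture holds, then
\begin{enumerate}
\item the expansion of a cluster string integral at the origin involves only multiple zeta values if and only if its type is $A$;
\item in types $D_n$, $E_6$, $E_7$, $E_8$ and $G_2$, alternating sums do not suffice either;
\item no odd prime factor of $N$ can be removed in the last assertion of Theorem~\ref{intro:classical}.
\end{enumerate}
\end{intro}

\noindent
The simplest instance is the following combination of coefficients of type $G_2$, in which $\chi$ is the non-trivial character modulo $3$:
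\begin{equation}\label{eq:G2}
\int_1^\infty\!\!\int_0^\infty\log\Big(1+\frac1y\Big)\log\Big(\frac{1+y/s}{1+y/s^3}\Big)\frac{dy}{y}\,\frac{ds}{s-1}
=\frac{\pi^4}{12}-\frac{27}{4}L(2,\chi)^2.
\end{equation}

The proof of Theorem~\ref{intro:classical} uses an algebra of polylogarithms that is closed under primitives and under regularized restriction to the boundary, so that all constants come from one-dimensional configurations. This technique is due to Brown \cite{Bro09a,Bro09b}, and we apply it one variable at a time, as in \cite{Bro09b,Pan15}. Tosi \cite{Tos26} extended it to a class of hyperplane arrangements which contains the one underlying our model of type $C_n$. In type $D_n$ the space is not an arrangement complement over $\Q$ in general: its point count already fails to be polynomial for $n=4$ \cite{AHLT23}. We treat the three families together by means of sequences of points that are periodic up to an affine map $g$, allowing poles on entire orbits of $g$. In type $D_n$ the multiplier of $g$ is itself a variable of integration, and it produces the roots of unity.

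For Theorem~\ref{intro:onlyA}, factorization reduces us to $B_2$, $G_2$ and $D_4$. The first two lead to explicit series. For $D_4$ we solve a differential system modulo harmonic polylogarithms. This isolates one term of the motivic coaction, which is non-zero by a positivity argument.

We do not obtain an analogue of Theorem~\ref{intro:classical} for the five exceptional diagrams. In particular, we do not know whether all coefficients of type $E_8$ are values of multiple polylogarithms. We have also not tried to bound the integers needed in type $B_n$.

The paper has two parts. The first recalls cluster string integrals, constructs the models and the algebra of functions just mentioned, and proves Theorem~\ref{intro:classical}. The second recalls the motivic coaction, treats the three minimal diagrams and proves Theorem~\ref{intro:onlyA}.

\section{Cluster string integrals of classical type}

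In the first two sections we define the integrals and write them in coordinates. The next three sections introduce the polylogarithms that we need and show how to integrate them. The last section contains the proof of Theorem~\ref{intro:classical}.

\subsection{\texorpdfstring{$Y$}{Y}-systems and cluster string integrals}

Let $\Phi$ be a connected Dynkin diagram with nodes $1,\dots,n$, and let $-m_{kl}$, for $k\ne l$, be the entries of its Cartan matrix. Our conventions are $m_{n-1,n}=2$ in type $B_n$, $m_{n,n-1}=2$ in type $C_n$ and $m_{12}=3$ in type $G_2$. In type $D_n$, with $n\geq4$, the nodes $n-1$ and $n$ are attached to $n-2$. The \emph{$Y$-system} of $\Phi$ is
\begin{equation}\label{eq:Y}
Y_k(j)Y_k(j+1)=\prod_{l>k}\big(1+Y_l(j)\big)^{m_{kl}}\prod_{l<k}\big(1+Y_l(j+1)\big)^{m_{kl}},\qquad j\in\Z.
\end{equation}
The values $Y_k(1)$ identify the set $P_\Phi$ of positive solutions with $\R_{>0}^n$. By \cite{FZ03}, the $Y_k(j)$ form a finite set $\{Y_\gamma\}_{\gamma\in\Pi}$ of rational functions, indexed by the almost positive roots.

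\begin{definition}[{\cite[Sections III and IV]{AHLT23}}]
Put $u_\gamma=Y_\gamma/(1+Y_\gamma)$ and $\Omega=\bigwedge_k d\log Y_k(1)$. The \emph{cluster string integral} is $\cI_\Phi(X)=\int_{P_\Phi}u^X\Omega$, where $u^X=\prod_\gamma u_\gamma^{X_\gamma}$.
\end{definition}

\noindent
We have absorbed the parameter $\alpha'$ in the $X_\gamma$. The following facts come from the equations of the configuration space and from its normal crossings boundary.

\begin{proposition}[\cite{AHL21b,AHLT23}]\label{prop:facts}\leavevmode
\begin{enumerate}
\item Each $1-u_\gamma$ is a monomial in the $u_\delta$. Hence $Y_\gamma$ and $1+Y_\gamma$ are Laurent monomials in the $u_\delta$.
\item The integral converges absolutely exactly when $\re X_\gamma>0$ for all $\gamma$. It continues meromorphically, with at most simple poles along the hyperplanes $X_\gamma\in\Z_{\le0}$.
\item If $Y_\gamma=Y_k(j)$, the residue of $\cI_\Phi$ along $X_\gamma=0$ is the product of the cluster string integrals of the components of $\Phi\setminus\{k\}$. Their variables are the $X_\delta$ with $\delta\neq\gamma$ compatible with $\gamma$.
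\end{enumerate}
\end{proposition}

\noindent
Thus $\cI_\Phi$ has a Laurent expansion at each $m\in\Z^\Pi$. We assign to the coefficient of $\prod_\gamma(X_\gamma-m_\gamma)^{k_\gamma}$ the weight $n+\sum_\gamma k_\gamma$.

\begin{lemma}\label{lem:extract}
Let $f_1,\dots,f_r$ be Laurent monomials in the $u_\gamma$. If $\int_{P_\Phi}\Omega\prod_i\log f_i$ converges absolutely, then it is a rational linear combination of Laurent coefficients of weight $n+r$ of $\cI_\Phi$ at the origin.
\end{lemma}

\begin{proof}
Write $\prod_i\log f_i=Q(\log u)$, with $Q$ a homogeneous rational polynomial of degree $r$. Restrict $Q(\partial_X)\cI_\Phi$ to the line $X=(\eps,\dots,\eps)$. The constant term of the resulting Laurent series is a combination of the required kind. Since $0<u_\gamma<1$, dominated convergence shows that the series tends to the given integral as $\eps\to0^+$.
\end{proof}

\subsection{Quasi-periodic configurations}

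For each classical type we fix an affine map $g$, a path $J$ from a point $z_0$ to $gz_0$, and an integer $d$:
\[
\begin{array}{c|c|c|c}
 & g(z) & J & d\\ \hline
B_n & z+1 & \text{the segment from $0$ to $1$} & n\\
C_n & -z & \text{the upper half circle from $1$ to $-1$} & n\\
D_n & \lambda z & \text{the segment from $1$ to $\lambda$} & n-1
\end{array}
\]
For $0\le r\le d$, let $\Delta_r$ be the space of distinct interior points $z_1,\dots,z_r$ of $J$, in this order. In type $D_n$ the number $\lambda\in(0,1)$ is a further coordinate on $\Delta_r$. In all cases $\Delta_d$ has dimension $n$.

Extend a point of $\Delta_d$ to a sequence by $z_{j+d+1}=gz_j$, and put
\[
R_k(j)=\frac{(z_{j+k}-z_j)(z_{j+k+1}-z_{j-1})}{(z_j-z_{j-1})(z_{j+k+1}-z_{j+k})}.
\]
Then
\[
1+R_k(j)=\frac{(z_{j+k}-z_{j-1})(z_{j+k+1}-z_j)}{(z_j-z_{j-1})(z_{j+k+1}-z_{j+k})},
\]
and consequently
\begin{equation}\label{eq:R}
R_0(j)=0,\qquad R_k(j)R_k(j+1)=\big(1+R_{k+1}(j)\big)\big(1+R_{k-1}(j+1)\big).
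\end{equation}
We define functions $Y_k(j)$ on $\Delta_d$ as follows.
\begin{itemize}
\item In type $B_n$, let $Y_k=R_k$ for $k<n$, and $Y_n(j)=(z_j-z_{j-1})^{-1}-1$.
\item In type $C_n$, let $Y_k=R_k$ for $k\le n$.
\item In type $D_n$, let $Y_k=R_k$ for $k\le n-2$. Put $w_j=z_j/z_{j-1}$ and
\[
Y^+(j)=\frac{w_j-\lambda}{1-w_j},\qquad Y^-(j)=\frac{w_j-\lambda}{\lambda(1-w_j)}.
\]
Let $(Y_{n-1}(j),Y_n(j))$ be $(Y^+(j),Y^-(j))$ for odd $j$, and $(Y^-(j),Y^+(j))$ for even $j$.
\end{itemize}
Solving \eqref{eq:Y} by cross-ratios is classical in type $A$; see \cite{Vol07}. The models of types $B_n$ and $C_n$ are the Shi arrangement and the symmetric configurations of \cite{AHL21b}. The model of type $D_n$ is the description of the punctured disc by framed local systems \cite{FG06}, with diagonal monodromy; for other coordinates see \cite{HWZZ23}. We check the properties that we need.

\begin{proposition}\label{prop:model}
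These formulas define a diffeomorphism $\Delta_d\to P_\Phi$ in types $B_n$ and $C_n$. In type $D_n$ they define a diffeomorphism onto the half $\{Y_{n-1}(1)<Y_n(1)\}$ of $P_\Phi$. In this case $w_1,\dots,w_n$ identify $\Delta_d$ with $(0,1)^n$, and
\begin{equation}\label{eq:Omega}
\lambda=w_1\cdots w_n,\qquad \Omega=\pm(1-\lambda)\prod_{j=1}^n\frac{dw_j}{w_j(1-w_j)}.
\end{equation}
\end{proposition}

\begin{proof}
In view of \eqref{eq:R}, the system \eqref{eq:Y} reduces to the following identities, which result from substituting $z_{j+d+1}=gz_j$:
\begin{align*}
B_n:\quad&1+R_n(j)=(1+Y_n(j))^2,\qquad Y_n(j)Y_n(j+1)=1+R_{n-1}(j+1);\\
C_n:\quad&R_{n+1}(j)=R_{n-1}(j+1);\\
D_n:\quad&1+R_{n-1}(j)=(1+Y^+(j))(1+Y^-(j)),\\
&Y^\pm(j)Y^\mp(j+1)=1+R_{n-2}(j+1).
\end{align*}
The function $Y_n(1)$ equals $1/z_1-1$ in type $B_n$ and $-(1+z_1)^2/(1-z_1)^2$ in type $C_n$. In both cases it maps the interior of $J$ diffeomorphically onto $\R_{>0}$. In type $D_n$, the pair $(Y^+(1),Y^-(1))$ maps $\{0<\lambda<z_1<1\}$ diffeomorphically onto $\{0<Y^+<Y^-\}$.

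Now put $\varphi_j=(z_j-z_1)/(z_j-z_0)$. Then $R_k(1)=\varphi_{k+1}/(\varphi_{k+2}-\varphi_{k+1})$, which runs once through $\R_{>0}$ as $z_{k+1}$ moves from $z_1$ to $z_{k+2}$. Taking $k=d-1,\dots,1$ in turn proves the claims on diffeomorphisms.

In type $D_n$ we have
\[
d\log Y^+(1)\wedge d\log Y^-(1)=\pm\frac{(1-\lambda)\,dz_1\wedge d\log\lambda}{(z_1-\lambda)(1-z_1)}.
\]
For fixed $z_1$ and $\lambda$, the remaining factors of $\Omega$ have a triangular Jacobian, and their product is $\pm(z_1-\lambda)\,dz_2\cdots dz_{n-1}/\prod_{j=1}^{n-1}(z_j-z_{j+1})$. This gives \eqref{eq:Omega}.
\end{proof}

\noindent
In type $D_n$, the other half of $P_\Phi$ is obtained by exchanging the nodes $n-1$ and $n$, that is, by exchanging the formulas for $Y^+$ and $Y^-$.

\subsection{Polylogarithms on configurations}

Consider a path from $\sigma_0$ to $\sigma_{w+1}$ whose interior avoids the \emph{letters} $\sigma_1,\dots,\sigma_w$. We write $I(\sigma_0;\sigma_1,\dots,\sigma_w;\sigma_{w+1})$ for the iterated integral of the forms $dt/(t-\sigma_i)$, the first letter being integrated first. Its \emph{weight} is $w$. Divergent integrals are regularized by moving the endpoints to $a$ and $b$, expanding, and setting $\log(a-\sigma_0)$ and $\log(\sigma_{w+1}-b)$ to zero. We use the shuffle product, composition of paths, and the formula \cite{Gon01}
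\begin{equation}\label{eq:dI}
dI(\sigma_0;\sigma_1,\dots,\sigma_w;\sigma_{w+1})=\sum_{i=1}^w I(\sigma_0;\sigma_1,\dots,\widehat{\sigma_i},\dots,\sigma_w;\sigma_{w+1})\,d\log\frac{\sigma_{i+1}-\sigma_i}{\sigma_{i-1}-\sigma_i},
\end{equation}
in which differences that vanish identically are omitted.

For $S\subseteq\C\setminus(0,1)$, let $\cZ^w(S)$ be the $\Q$-span of the numbers $I(0;\sigma_1,\dots,\sigma_w;1)$ with $\sigma_i\in S$, along the straight path. Put $\cZ_N^w=\cZ^w(\{0\}\cup\mu_N)$ and $\cZ_N=\sum_w\cZ_N^w$. We call the elements of $\cZ_N$ \emph{cyclotomic multiple zeta values of level $N$}. Levels $1$ and $2$ give the \emph{multiple zeta values} and the \emph{alternating sums}. Recall that $\pi^2\in\cZ_1^2$, and that $\pi i\in\cZ_N^1$ for $N\ge3$.

Let $\Sigma_r$ be the set of functions on $\Delta_r$ consisting of $0$ and all $g^kz_j$ with $k\in\Z$ and $0\le j\le r$. Distinct elements of $\Sigma_r$ are distinct at every point of $\Delta_r$, and only $z_1,\dots,z_r$ lie in the interior of $J$. By a \emph{difference} we mean $\sigma-\tau$ with $\sigma\ne\tau$ in $\Sigma_r$.

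\begin{definition}\leavevmode
\begin{enumerate}
\item $\cO_r$ is the $\Q$-algebra generated by the differences and their inverses.
\item $\cL_r$ is the $\Q$-algebra generated by $\pi i$, the multiple zeta values, the logarithms of differences, and the iterated integrals with letters in $\Sigma_r$ along the arcs into which $z_1,\dots,z_r$ cut $J$. Logarithms and $\pi i$ have weight $1$. We write $\cL_r^w$ for the span of the products of generators of total weight $w$.
\item A \emph{pure form} of weight $w$ is a sum of terms $f\eta$, where $f\in\cL_r^w$ and $\eta$ is a wedge product of logarithmic differentials of differences.
\end{enumerate}
\end{definition}

\noindent
Choices of branches do not affect $\cL_r^w$, because $\pi i$ is a generator. Composition of paths gives $\cL^w_{r-1}\subseteq\cL^w_r$.

A difference that depends on $z_r$ is equal to some $z_r-\sigma$ with $\sigma\in\Sigma_{r-1}$, multiplied by a factor which is, up to sign, $1$ or a difference of $\Sigma_{r-1}$. This is the reason for including whole orbits of $g$. Together with \eqref{eq:dI}, it shows that every $f\in\cL_r^w$ satisfies
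\begin{equation}\label{eq:df}
\frac{\partial f}{\partial z_r}=\sum_{\sigma\in\Sigma_{r-1}}\frac{f_\sigma}{z_r-\sigma},\qquad f_\sigma\in\cL_r^{w-1},
\end{equation}
with a finite sum. The fibre of $\Delta_r\to\Delta_{r-1}$ is the arc from $z_{r-1}$ to $gz_0$. We first study $f$ at its ends.

\begin{lemma}\label{lem:limit}
Let $r\ge1$, let $f\in\cL_r^w$, and let $\delta$ be $z_r-z_{r-1}$ or $gz_0-z_r$. Near $\delta=0$ there is a convergent expansion
\[
f=\sum_{l=0}^w\sum_{j\ge0}f_{j,l}\,\delta^j\log^l\delta,\qquad f_{0,l}\in\cL_{r-1}^{w-l},\quad f_{j,l}\in\cO_{r-1}\cL_{r-1}^{\le w-l}.
\]
\end{lemma}

\begin{proof}
Integrating \eqref{eq:df} and arguing by induction on $w$ gives everything except the assertion on $f_{0,0}$. As $f\mapsto f_{0,0}$ is multiplicative, we may assume that $f$ is a generator.

When $\delta\to0$, the points of $\Sigma_r$ collide only in pairs. Namely, each $g^kz_r$ approaches one point of $\Sigma_{r-1}$, and their difference is $\kappa\delta$, where $\kappa=\pm1$ or, in type $D_n$, $\kappa=\pm\lambda^k$. Since $\log\kappa\in\cL_0^1$, the claim holds for logarithms.

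Let $f$ be an iterated integral. If its arc shrinks to a point, any letter other than the two endpoints makes $f$ tend to zero. If there is no such letter, rescaling shows that $f$ is a polynomial in $\log(\kappa\delta)$ over $\cZ_1[\pi i]$, homogeneous for the weight.

Suppose that the arc does not shrink. Whenever one of its endpoints $a$ collides with a point $a'$, cut the arc at a point $a+\eta$ with $|\eta|=|\delta|^{1/2}$. The following replacements cause errors $O(|\delta|^{1/2}|\log\delta|^w)$. On the long piece, we replace all letters by their limits. We obtain a polynomial in $\log\eta$ whose coefficients are regularized iterated integrals of the limit configuration. On the short piece, we discard the words with a letter other than $a$ and $a'$. After rescaling, the remaining words give iterated integrals on $\mathbb{P}^1\setminus\{0,-1,\infty\}$ from $0$ to a point tending to $\infty$. Up to the same error, these are polynomials in $\log\eta$ and $\log(\kappa\delta)$ over $\cZ_1[\pi i]$. All these expressions are homogeneous for the weight. Composing the paths and taking the constant term gives $f_{0,0}\in\cL_{r-1}^w$.
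\end{proof}

\begin{lemma}\label{lem:primitive}
If $f\in\cL_r^w$ and $\sigma\in\Sigma_{r-1}$, then $f/(z_r-\sigma)$ has a primitive with respect to $z_r$ in $\cL_r^{w+1}$. Every element of $\cO_r\cL_r^{\le w}$ has a primitive in $\cO_r\cL_r^{\le w+1}$.
\end{lemma}

\begin{proof}
We claim that $\cL_r^w$ is spanned by the products $h\,I(z_{r-1};v;z_r)$, where $v$ is a word in $\Sigma_{r-1}$ and $h\in\cL_{r-1}^{w-|v|}$. Apply the claim in weight $w-1$ to the $f_\sigma$ in \eqref{eq:df} and append the letter $\sigma$. This gives a combination $F$ of such products for which $f-F$ does not depend on $z_r$. Then $f-F=(f-F)_{0,0}$ lies in $\cL^w_{r-1}$ by Lemma~\ref{lem:limit}, and the claim follows by induction.

Appending a letter now proves the first assertion. The second follows by partial fractions in $z_r$, whose coefficients lie in $\cO_{r-1}$, and by integration by parts.
\end{proof}

\subsection{Integration along a fibre}

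Put $U_r=(z_r-z_{r-1})(gz_0-z_r)$ for $r\ge1$. Let $U_0=\lambda(1-\lambda)$ in type $D_n$, and $U_0=1$ otherwise. Powers of $U_r$ are defined by continuous logarithms of its two factors.

\begin{proposition}\label{prop:step}
Let $r\ge1$ and $f\in\cO_r\cL_r^{\le w}$. The integral
\[
F(\eps)=\int_{z_{r-1}}^{gz_0}f\,U_r^\eps\,dz_r
\]
converges for large $\re\eps$ and continues meromorphically, with poles only at integers. Moreover:
\begin{enumerate}
\item The coefficient of $\eps^k$ in its expansion at $0$ lies in $\cO_{r-1}\cL_{r-1}^{\le w+k+1}$.
\item If $f\in(z_r-\sigma)^{-1}\cL_r^w$ with $\sigma\in\Sigma_{r-1}$, this coefficient lies in $\cL_{r-1}^{w+k+1}$.
\item For $\eps$ in a compact subset of $\C\setminus\Z$, there are constants $C,M$ such that $|F(\eps)|\le C|U_0\cdots U_{r-1}|^{-M}$ on $\Delta_{r-1}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Near each end, expand $f\cdot(U_r/\delta)^\eps$ by Lemma~\ref{lem:limit} and integrate term by term against $\delta^\eps$. This gives the continuation. Only the terms $\delta^{-1}\log^l\delta$ produce a pole at $\eps=0$, and
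\[
\int_0^\eta\delta^{\eps-1}\log^l\delta\,d\delta=\frac{(-1)^l\,l!}{\eps^{l+1}}+\sum_{k\ge0}\frac{\eps^k}{k!}\,\frac{\log^{k+l+1}\eta}{k+l+1}.
\]
Let $c_l(\eps)$ be the sum, over the two ends, of the coefficients of $\delta^{-1}\log^l\delta$ in $f\cdot(U_r/\delta)^\eps$. We obtain
\begin{equation}\label{eq:Laurent}
F(\eps)=\sum_l\frac{(-1)^l\,l!}{\eps^{l+1}}\,c_l(\eps)+\sum_{k\ge0}\frac{\eps^k}{k!}\Reg\int f\log^kU_r\,dz_r,
\end{equation}
where $\Reg\int$ is the difference of the constant terms of a primitive at the two ends. Since $U_r/\delta=gz_0-z_{r-1}-\delta$, assertions (1) and (2) follow from Lemmas~\ref{lem:limit} and~\ref{lem:primitive}.

For (3), put $D=|U_0\cdots U_{r-1}|$. Only finitely many differences of $\Sigma_{r-1}$ occur, and each is bounded above and below by constant multiples of powers of $D$. Hence the expansions at the ends converge on discs of radius $\rho=cD^{M_1}$, for suitable $c$ and $M_1$. Iterated integrals grow at most logarithmically in the differences. By induction on the weight in \eqref{eq:df}, the series multiplying each $\log^l\delta$ is therefore $O(D^{-M_2})$ on $|\delta|=\rho/2$. Cauchy's estimates bound the termwise integrals over $|\delta|\le\rho/4$ by a negative power of $D$. On the rest of the arc the integrand itself satisfies such a bound.
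\end{proof}

\noindent
The relation
\[
d\log(z_r-\sigma)\wedge d\log(z_r-\tau)=d\log(\sigma-\tau)\wedge d\log\frac{z_r-\tau}{z_r-\sigma}
\]
shows that a pure form of top degree on $\Delta_r$ is a sum of terms $f\,d\log(z_r-\sigma)\wedge\eta$, with $\eta$ coming from $\Delta_{r-1}$. By (2), integration along the fibre therefore takes pure forms to pure forms. The same holds with $\lambda$ kept fixed. For an absolutely convergent integral we may put $\eps=0$ at every step, which gives the following.

\begin{corollary}\label{cor:fibre}
In type $D_n$, consider absolutely convergent integrals over $z_1,\dots,z_d$ with $\lambda$ fixed. The integral of an element of $\cO_d\cL_d$ lies in $\cO_0\cL_0$, and the integral of a pure $d$-form of weight $w$ lies in $\cL_0^{w+d}$.
\end{corollary}

\subsection{The last variable in type \texorpdfstring{$D$}{D}}

In this section $g(z)=\lambda z$. Here, as in the previous two sections, we may also allow $n=3$. We write $G_v(\lambda)=I(0;v;\lambda)$ for the \emph{hyperlogarithm} of a word $v$. These functions are linearly independent over $\C(\lambda)$; see \cite{Bro09a}.

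\begin{lemma}\label{lem:L0}
Every element of $\cL_0^w$ is a sum of terms $h\,G_v(\lambda)$, where the letters of $v$ are $0$ or roots of unity, and $h\in\cZ_1[\pi i]$ has weight $w-|v|$.
\end{lemma}

\begin{proof}
The form $d\log(\lambda^j-\lambda^k)$ is an integral combination of $d\log\lambda$ and of forms $d\log(\lambda-\zeta)$ with $\zeta$ a root of unity. By \eqref{eq:dI} and induction, it suffices to show that the constant term at $\lambda=0$ of a generator $I(1;v;\lambda)$ lies in $\cZ_1[\pi i]$ and has weight $|v|$. Cut the path at $\lambda^{1/2}$, as in Lemma~\ref{lem:limit}. On the first piece, and on the second after rescaling by $\lambda$, all letters tend to $0$, $1$ or $\infty$. The claim follows.
\end{proof}

\noindent
This does not yet bound the order of the roots of unity. We obtain the bound from monodromy.

\begin{lemma}\label{lem:letters}
Let $E\subseteq\C\setminus(0,1)$ be a finite set containing $0$. Suppose that a finite sum $F=\sum_vr_vG_v$, with $r_v\in\C(\lambda)$, continues holomorphically along every path in $\C\setminus E$. Then only words in $E$ occur, and the finite poles of the $r_v$ lie in $E$.
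\end{lemma}

\begin{proof}
Let $E'\supseteq E$ be a finite set containing all letters and poles. By Chen's theorem \cite{Che77}, the span of the $G_v$ with letters in $E'$ is the ring of functions on the unipotent completion of $\pi_1(\C\setminus E')$. The functions invariant under the kernel of the map to $\pi_1(\C\setminus E)$ are spanned by the words in $E$. As $F$ is invariant under this kernel, linear independence gives the first assertion.

Let $k$ be the maximal length of a word in $F$. Apply a product of $k$ operators $M_\sigma-1$, where $M_\sigma$ is the monodromy around $\sigma\in E$. This gives $(2\pi i)^kr_v$ for a word $v$ of length $k$, and every such $v$ arises. So these $r_v$ have no poles outside $E$. Subtract the corresponding terms and repeat.
\end{proof}

\noindent
For fixed $\lambda$, consider an arrangement formed by the hyperplanes $z_i=0$, the walls of the simplex $1>z_1>\dots>z_{n-1}>\lambda$, and some further hyperplanes among
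\begin{equation}\label{eq:arr}
z_j=z_i,\qquad z_j=\lambda z_i\qquad(0\le i<j\le n-1).
\end{equation}
Regard each hyperplane of the form \eqref{eq:arr}, including the walls, as an edge joining $i$ and $j$. The equations along a cycle combine to $z_i=\lambda^kz_i$, and we call $|k|$ the \emph{gain} of the cycle. An edge contributes $0$ or $1$ to $k$ when traversed upwards, and $0$ or $-1$ when traversed downwards. A cycle has at most $n$ edges and uses both directions, so its gain is at most $n-1$.

\begin{lemma}\label{lem:continue}
Suppose that all gains are at most $q$, and let $\ell_\nu$ be equations of the hyperplanes. The integral of $\prod_\nu\ell_\nu^{s_\nu}\,dz_1\cdots dz_{n-1}$ over the simplex continues holomorphically in $\lambda$ along every path avoiding $\{0\}\cup\mu_1\cup\dots\cup\mu_q$. It is meromorphic in $s$, with poles independent of $\lambda$. Its Laurent coefficients in $s$ continue along the same paths. So do the absolutely convergent integrals of Laurent monomials in the $\ell_\nu$ times polynomials in the $\log\ell_\nu$.
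\end{lemma}

\begin{proof}
Treat $z_0$ as a homogeneous coordinate. The dimension of an intersection of the hyperplanes depends only on which cycles satisfy $\lambda^k=1$. The intersection lattice is therefore constant along the path, and the family of complements is topologically trivial by Randell's isotopy theorem \cite{Ran89}.

The analytically continued integral is the integral over the regularization of the simplex, constructed on a normal crossings model \cite[Chapter 3]{AK11}. This is a compact twisted cycle whose coefficients are rational functions of the $e^{2\pi is_\nu}$. Transporting it along the path proves the assertions on the integral and on its Laurent coefficients. Finally, a convergent integral with logarithms is the constant term of a derivative in $s$ restricted to a line, as in Lemma~\ref{lem:extract}.
\end{proof}

\subsection{Periods of the classical types}

Put $V^w=\cZ^w(\Z)$ in type $B_n$, $V^w=\cZ_2^w$ in type $C_n$, and $V^w=\cZ_N^w$ with $N=\lcm(1,\dots,n-1)$ in type $D_n$. Let $\mathbb{K}=\Q$ in the first two cases and $\mathbb{K}=\Q(\mu_N)$ in the third.

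\begin{theorem}\label{thm:classical}
Let $\Phi$ be of type $B_n$, $C_n$ or $D_n$, and let $m\in\Z^\Pi$. Every Laurent coefficient of weight $w$ of $\cI_\Phi$ at $m$ lies in $\mathbb{K}V^{\le w}$. If $m=0$, it lies in $V^w$.
\end{theorem}

\begin{proof}
Introduce $n$ variables $\eps_r$, where $1\le r\le n$ in types $B_n$ and $C_n$, and $0\le r\le n-1$ in type $D_n$. Consider
\[
F(X,\eps)=\int_{\Delta_d}u^X\,\Omega\prod_rU_r^{\eps_r}.
\]
By resolution of singularities \cite{Ati70}, this function is meromorphic, with poles on a locally finite union of rational affine hyperplanes. It is holomorphic near $(X,0)$ when all $\re X_\gamma>0$, so no polar hyperplane contains $\{\eps=0\}$. By Proposition~\ref{prop:model}, $\cI_\Phi(X)=F(X,0)$ in types $B_n$ and $C_n$. In type $D_n$, it is the sum of $F(X,0)$ and of the same function with the $X_\gamma$ permuted.

We compute the iterated Laurent expansion of $F$: first in $X-m$, then in $\eps_d$, then in $\eps_{d-1}$, and so on. When all $\re\eps_r$ are large we may expand in $X-m$ under the integral sign. The $u_\gamma$ and $Y_\gamma$ are, up to sign, Laurent monomials in differences. A monomial of degree $k$ in $X-m$ is therefore accompanied by a form with coefficient in $\cO_d\cL_d^k$. For $m=0$ this form is pure of weight $k$.

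Now integrate over $z_d$. By Proposition~\ref{prop:step}(3), the continuation and the expansion in $\eps_d$ may be carried out under the remaining integral signs, provided that the other $\re\eps_r$ are large. Each coefficient is an integral of the same kind over $\Delta_{d-1}$, and we repeat. Taking the coefficient of $\eps_r^j$ raises the weight by at most $j+1$, and for pure forms by exactly $j+1$.

In types $B_n$ and $C_n$ this ends in $\cL_0$. In type $B_n$, the algebra $\cL_0$ is generated by $\pi i$ and $\cZ(\Z)$, since logarithms of positive integers lie in $\cZ^1(\Z)$. In type $C_n$, deform $J$ to the real segment with a small half turn around $0$. This shows that $\cL_0\subseteq\cZ_2[\pi i]$, compatibly with weights.

In type $D_n$ we are left with integrals $\int_0^1H(\lambda)U_0^{\eps_0}d\lambda$ with $H\in\cO_0\cL_0$. For fixed $\lambda$, all factors of the integrand of $F$ vanish only on coordinate hyperplanes and on hyperplanes \eqref{eq:arr}. By Lemmas~\ref{lem:L0}, \ref{lem:letters} and~\ref{lem:continue}, with $q=n-1$, all letters and poles of $H$ lie in $\{0\}\cup\mu_N$. Formula \eqref{eq:Laurent} applies to this last integral and gives coefficients in $\mathbb{K}\cZ_N$, with the same rule for the weight. In the pure case $H\,d\lambda$ is a $\cZ_1[\pi i]$-combination of forms $G_v\,d\log(\lambda-\sigma)$, so the field $\mathbb{K}$ is not needed.

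There have been $n$ integrations. Put $\widetilde V^w=\sum_j(\pi i)^jV^{w-j}$. We have shown that an iterated Laurent coefficient of $F$ of total degree $k$ lies in $\mathbb{K}\widetilde V^{\le n+k}$, and in $\widetilde V^{n+k}$ if $m=0$. Let $Q$ be a product of rational linear forms in $X-m$ and $\eps$, none vanishing identically on $\{\eps=0\}$, such that $QF$ is holomorphic at $(m,0)$. The Taylor series of $QF$ is $Q$ times the iterated expansion. Its coefficients thus have the same property, with degrees shifted by $\deg Q$. This property is preserved by setting $\eps=0$, by sums, and by multiplication or exact division by rational linear forms. It therefore holds for the Laurent coefficients of $\cI_\Phi$.

In type $D_n$ we have $\widetilde V^w=V^w$. In the other two types the coefficients are real, and the real part of an element of $\widetilde V^w$ lies in $V^w$.
\end{proof}

\section{Periods beyond multiple zeta values}

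We turn to Theorem~\ref{intro:onlyA}. The first section gives two tests that multiple zeta values must pass. The second and third produce coefficients of types $G_2$, $B_2$ and $D_4$ that fail them. In the last section we deduce the result for all diagrams and discuss the level in type $D_n$. Throughout, $\omega=e^{2\pi i/3}$.

\subsection{The motivic coaction}

We recall the facts that we need from \cite{DG05,Gon05,Bro12}; see \cite{Gla16} for an account at roots of unity. Let $\cH$ be the graded $\Q$-algebra generated by the motivic iterated integrals $I^\fm(0;\sigma_1,\dots,\sigma_w;1)$ whose letters are $0$ or roots of unity. Let $\cH_N$ be the span of those with letters in $\{0\}\cup\mu_N$. The period map $\per\colon\cH\to\C$ is a homomorphism that sends $I^\fm$ to $I$, and hence $\cH_N$ onto $\cZ_N$. By the \emph{period conjecture} we mean the following consequence of Grothendieck's conjecture: the map $\cH\otimes_\Q\overline{\Q}\to\C$ is injective.

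Write $\xi^\fl$ for the class of $\xi$ modulo products and modulo $(2\pi i)^\fm$. The coaction gives derivations $D_r$. With $\sigma_0=0$ and $\sigma_{w+1}=1$, they are
\begin{multline}\label{eq:Dr}
D_rI^\fm(0;\sigma_1,\dots,\sigma_w;1)=\sum_{p=0}^{w-r}I^\fl(\sigma_p;\sigma_{p+1},\dots,\sigma_{p+r};\sigma_{p+r+1})\\
\otimes I^\fm(0;\sigma_1,\dots,\sigma_p,\sigma_{p+r+1},\dots,\sigma_w;1).
\end{multline}
The symbols $I^\fl$ vanish on non-trivial shuffles and satisfy
\[
I^\fl(a;v;b)=I^\fl(0;v;b)-I^\fl(0;v;a),\qquad I^\fl(0;\sigma,0^{r-1};b)=-\Li_r^\fl(b/\sigma)
\]
for $r\geq2$ and roots of unity $\sigma,b$ in the second formula. For $r\ge2$ we also have
\[
\Li_r^\fl(\zeta^{-1})=(-1)^{r-1}\Li_r^\fl(\zeta),\qquad\Li^\fl_r(\zeta^2)=2^{r-1}\big(\Li^\fl_r(\zeta)+\Li^\fl_r(-\zeta)\big).
\]
The classes $\log^\fl2$, $\zeta^\fl(3)$, $\Li_2^\fl(\omega)$ and $\Li_4^\fl(\omega)$ are non-zero.

\begin{lemma}\label{lem:tests}
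Put $\partial_r=(\mathrm{id}\otimes\im\per)\circ D_r$.
\begin{enumerate}
\item If $\xi\in\cH_2$, then $\partial_r\xi=0$ for all $r$.
\item If $\xi\in\cH_1$, then $(\mathrm{id}\otimes D_1)D_3\xi=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\xi\in\cH_N$, the right-hand factors in \eqref{eq:Dr} lie in $\cH_N$. The elements of $\cH_2$ have real periods, and $D_1$ vanishes on $\cH_1$.
\end{proof}

\subsection{Diagrams of rank two}

Let $q=2$ for $B_2$ and $q=3$ for $G_2$. Put $y=Y_1(1)$, $s=1+Y_2(1)$ and $t=1/s$. The $Y$-system gives
\[
Y_1(2)=\frac{s^q}{y},\qquad 1+Y_2(0)=\frac{y+s}{s-1},\qquad\Omega=\pm\frac{dy}{y}\wedge\frac{dt}{t(1-t)}.
\]
Hence $t$, $1-t$, $1+1/y$, $1+ty$ and $1+t^qy$ are Laurent monomials in the $u_\gamma$.

For $0<\re\nu<1$ we have $\int_0^\infty\log(1+y)\,y^{-\nu-1}dy=\pi/(\nu\sin\pi\nu)$. Squaring, inverting the Mellin transform and summing residues gives, for $0<x\le1$,
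\begin{equation}\label{eq:conv}
\Lambda(x):=\int_0^\infty\log\Big(1+\frac1y\Big)\log(1+xy)\,\frac{dy}y=-\sum_{k\ge1}\frac{d}{dk}\frac{x^k}{k^2}.
\end{equation}
Each term $-\frac{d}{dk}(x^k/k^2)$ is positive and increasing in $x$, which justifies the termwise integrations below. We also use the functions
\[
h_j(m)=\sum_{i\ge0}\Big(\frac1{(i+1)^{j}}-\frac1{(i+m)^{j}}\Big),\qquad h_j'=j\big(\zeta(j+1)-h_{j+1}\big).
\]
At positive integers, $h_j(m)=\sum_{0<i<m}i^{-j}$.

\begin{proposition}\label{prop:G2}
Formula \eqref{eq:G2} holds. Its value is a rational combination of coefficients of weight $4$ of $\cI_{G_2}$ at the origin, and it is the period of an element of $\cH_6\setminus\cH_2$.
\end{proposition}

\begin{proof}
The integrand is positive, and by \eqref{eq:conv} the integral equals
\[
\int_0^1\frac{\Lambda(t)-\Lambda(t^3)}{t(1-t)}\,dt=\kappa_1-\kappa_3,\qquad\text{where }\kappa_e=\sum_{k\ge1}\frac d{dk}\frac{h_1(ek)}{k^2}.
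\]
By partial fractions, the coefficient of $z^m$ in $\Li_2(z)^2$ is $2h_2(m)/m^2+4h_1(m)/m^3$. Therefore
\[
\kappa_e=e\,\zeta(2)^2-e^3\sum_{e\mid m}\Big(\frac{h_2(m)}{m^2}+\frac{2h_1(m)}{m^3}\Big)=e\,\zeta(2)^2-\frac{e^2}2\sum_{z^e=1}\Li_2(z)^2.
\]
Since $\Li_2(\omega)=-\frac13\zeta(2)+\frac{i\sqrt3}2L(2,\chi)$, we find
\[
\kappa_1=\tfrac12\zeta(2)^2,\qquad\kappa_3=-\tfrac52\zeta(2)^2+\tfrac{27}4L(2,\chi)^2.
\]
This proves \eqref{eq:G2}, and Lemma~\ref{lem:extract} applies.

The value is the period of $\xi=3\zeta^\fm(2)^2+\frac94\big(\Li_2^\fm(\omega)-\Li_2^\fm(\overline\omega)\big)^2$. We have
\[
\partial_2\xi=9\Li_2^\fl(\omega)\otimes\sqrt3\,L(2,\chi)\ne0,
\]
so $\xi\notin\cH_2$ by Lemma~\ref{lem:tests}.
\end{proof}

\begin{proposition}\label{prop:B2}
The number
\[
K_B=\int_0^1\Lambda(t^2)\log t\,\log(1-t)\,\frac{dt}{t(1-t)}
\]
is a rational combination of coefficients of weight $6$ of $\cI_{B_2}$ at the origin. It is the period of an element of $\cH_2\setminus\cH_1$.
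\end{proposition}

\begin{proof}
The first assertion follows from Lemma~\ref{lem:extract}. Expanding the beta function gives
\[
\beta(m):=\int_0^1t^{m-1}\log t\,\log(1-t)\,\frac{dt}{1-t}=\frac{d}{dm}\,\frac{h_1^2+h_2}2=h_1\big(\zeta(2)-h_2\big)+\zeta(3)-h_3,
\]
and hence
\[
\beta'=\big(\zeta(2)-h_2\big)^2-2h_1\big(\zeta(3)-h_3\big)-3\big(\zeta(4)-h_4\big).
\]
By \eqref{eq:conv}, $K_B=-4\big(F(1)+F(-1)\big)$, where
\[
F(z)=\sum_{m\ge1}z^m\Big(\frac{\beta'(m)}{m^2}-\frac{2\beta(m)}{m^3}\Big).
\]
Write $\Li_{k_1,\dots,k_e}(z)=\sum_{0<m_1<\dots<m_e}z^{m_e}m_1^{-k_1}\cdots m_e^{-k_e}$. Multiplying out the harmonic sums, we find
\begin{align*}
F={}&2\Li_{2,2,2}+2\Li_{2,1,3}-2\zeta(2)\big(\Li_{2,2}+\Li_{1,3}\big)\\
&+2\Li_{1,3,2}+2\Li_{3,1,2}+2\Li_{1,2,3}+6\Li_{4,2}+4\Li_{3,3}\\
&-2\zeta(3)\big(\Li_{1,2}+\Li_3\big)-\tfrac12\zeta(4)\Li_2.
\end{align*}
This formula defines lifts $F^\fm(1)\in\cH_1$ and $F^\fm(-1)\in\cH_2$, where
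\[
\Li^\fm_{k_1,\dots,k_e}(-1)=(-1)^eI^\fm(0;-1,0^{k_1-1},\dots,-1,0^{k_e-1};1).
\]
We apply $(\mathrm{id}\otimes D_1)D_3$ to $F^\fm(-1)$. For a word $v$ in the letters $0$ and $-1$, formula \eqref{eq:Dr} gives
\[
D_1I^\fm(0;v,0;1)=0,\qquad D_1I^\fm(0;v,-1;1)=\log^\fl2\otimes I^\fm(0;v;1).
\]
All our words end in $0$. A term of $D_3$ therefore survives only if it removes the last three letters and these are preceded by $-1$. This happens only in the first line of the formula for $F$. The left-hand factors that occur are
\[
I^\fl(-1;-1,0,0;1)=\zeta^\fl(3)-\Li_3^\fl(-1)=\tfrac74\zeta^\fl(3),\qquad I^\fl(-1;0,-1,0;1)=-\tfrac72\zeta^\fl(3),
\]
the second by the shuffle relation. Since $\Li_2^\fm(-1)=-\frac12\zeta^\fm(2)$, we get
\begin{align*}
(\mathrm{id}\otimes D_1)D_3F^\fm(-1)&=2\big(\tfrac74-\tfrac72\big)\,\zeta^\fl(3)\otimes\log^\fl2\otimes\big(\Li_2^\fm(-1)-\zeta^\fm(2)\big)\\
&=\tfrac{21}4\,\zeta^\fl(3)\otimes\log^\fl2\otimes\zeta^\fm(2)\ne0.
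\end{align*}
We conclude by Lemma~\ref{lem:tests}.
\end{proof}

\subsection{The diagram \texorpdfstring{$D_4$}{D4}}

In the coordinates of Proposition~\ref{prop:model}, the variables $u_\gamma$ attached to $Y^\pm(j)$ are
\[
u_j^+=\frac{w_j-\lambda}{1-\lambda},\qquad u_j^-=\frac{u_j^+}{w_j}.
\]
We take $n=4$ and consider
\[
K_D=\int_{(0,1)^4}(1-\lambda)\log u_1^+\,\log u_2^+\,\log u_3^-\,\log u_4^-\prod_{j=1}^4\frac{dw_j}{w_j(1-w_j)}.
\]
For every $\eps>0$ we have $|\log u|\le C(1-u)u^{-\eps}$ on $(0,1)$. Moreover,
\[
1-u_j^+=\frac{1-w_j}{1-\lambda},\qquad 1-u_j^-=\frac{\lambda(1-w_j)}{w_j(1-\lambda)}.
\]
The integrand is therefore bounded by a multiple of $(1-\lambda)^{-3}\prod_j(w_j-\lambda)^{-\eps}\,dw_j$, which is integrable for small $\eps$ by H\"older's inequality. Exchanging $u^+$ and $u^-$ amounts to permuting the $w_j$, so the other half of $P_{D_4}$ gives the same integral. By Lemma~\ref{lem:extract}, $K_D$ is a rational combination of coefficients of weight $8$ of $\cI_{D_4}$ at the origin.

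\subsubsection*{A differential system}
For functions $f_1,\dots,f_4$ of $w$ and $\lambda$, put
\[
T[f_1,\dots,f_4](\lambda)=\int_{\substack{w\in(0,1)^4\\ w_1w_2w_3w_4=\lambda}}\;\prod_{j=1}^4f_j(w_j)\;\frac{dw_1\,dw_2\,dw_3}{w_1w_2w_3}.
\]
This is symmetric and multilinear. We shall use the functions
\[
b=\log\frac{w-\lambda}{1-\lambda},\qquad a=\frac b{1-w},\qquad c=\frac\lambda{w-\lambda}.
\]
We regard $T$ as a linear form on homogeneous quartic polynomials in the formal symbols $a,b,c$. For instance, $T[abc^2]$ means $T[a,b,c,c]$. With $\tilde a=a-(1-w)^{-1}\log w$, we have
\[
K_D=\int_0^1H\,\frac{d\lambda}\lambda,\qquad H=(1-\lambda)\,T[a,a,\tilde a,\tilde a].
\]
We also put
\begin{equation}\label{eq:S}
S=T[1+c,1+c,1+c,1+c]-T[c^4]=(\lambda^{-3}-1)\,T[c^4]>0.
\end{equation}
The second equality holds because $1+c=wc/\lambda$.

Let $\cE$ be the span, over $\C[\lambda,\lambda^{-1},(1-\lambda^2)^{-1}]$, of the hyperlogarithms with letters in $\{0,1,-1\}$. It is closed under derivatives and primitives. We write $\equiv$ for congruence modulo $\cE$, or modulo $\cE\,d\lambda$ for forms, and we put $e_\sigma=d\lambda/(\lambda-\sigma)$.

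\begin{lemma}\label{lem:system}
Put $H_1=T[b^3c-2ab^2c]$, $H_2=T[b^2c^2]$, $H_3=T[abc^2]$ and $H_4=T[bc^3]$. Then $S\in\cE$, and
\begin{gather*}
dH\equiv H_1e_0,\qquad dH_1\equiv-H_2(e_0+2e_1)+4H_3e_0,\\
dH_2\equiv-3H_4e_0,\qquad dH_3\equiv-H_4(e_0+e_{-1}),\qquad dH_4\equiv S(e_\omega+e_{\overline\omega}).
\end{gather*}
\end{lemma}

\begin{proof}
Suppose that the $f_j$ are chosen among $a$, $b$, $c$, $1$ and $(1-w)^{-1}\log w$, and that at least one is of the last two kinds. We claim that $T[f_1,\dots,f_4]\in\cE$. Apart from coordinate hyperplanes, the integrand involves only the four hyperplanes $w_j=1$ and at most three of the hyperplanes $w_j=\lambda$. The associated graph is a square with at most three doubled edges. A cycle of length two has gain $1$. A cycle of length four gives an equation $\lambda^k=\lambda$ with $0\le k\le3$, so it has gain at most $2$. The claim follows from Corollary~\ref{cor:fibre} and Lemmas~\ref{lem:L0}, \ref{lem:letters} and~\ref{lem:continue}. The same results for $n=3$ show that the analogous integrals $T'$ of three functions lie in $\cE$. In particular, $S\in\cE$ and $H\equiv(1-\lambda)T[a^4]$.

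Multiplying all four functions by $w$ multiplies $T$ by $\lambda$. Since $wa=a-b$ and $wc=\lambda c+\lambda$, we obtain
\begin{equation}\label{eq:shift}
\lambda^{k-1}\,T[(a-b)^{4-k}c^k]\equiv T[a^{4-k}c^k].
\end{equation}

To differentiate $T$, replace the condition $\prod w_j=\lambda$ by $\prod w_j=x$, with $\lambda\le x<1$. The hypersurface $w_j=\lambda$ meets the closed domain at most in one vertex. Near that vertex, the integrands and their first derivatives are bounded by a multiple of the inverse square of the distance to it. As the domain has dimension three, $T$ is continuously differentiable in $(x,\lambda)$ up to $x=\lambda$. Write $\vartheta_x=x\,\partial_x$, and similarly for $w$ and $\lambda$. The operator $\vartheta=\lambda\,d/d\lambda$ on the diagonal is $\vartheta_x+\vartheta_\lambda$. Differentiating the convolution through its first factor gives
\begin{equation}\label{eq:dx}
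\vartheta_xT[f_1,f_2,f_3,f_4]=T[\vartheta_wf_1,f_2,f_3,f_4]-f_1(1)\,T'[f_2,f_3,f_4].
\end{equation}
We also have
\[
\vartheta_wb=c+1,\qquad\vartheta_\lambda a=-\frac c{1-\lambda},\qquad\vartheta_\lambda b=-c+\frac\lambda{1-\lambda},\qquad\vartheta_\lambda c=-\vartheta_wc.
\]
Let $P$ be a quartic that is divisible by $b$ and homogeneous of degree $k$ in $c$. Applying \eqref{eq:dx} to a factor $b$ gives $\vartheta_xT[P]\equiv T[cP/b]$. Applying it to a factor $c$ shows that this factor contributes $-\vartheta_xT[P]$ to $\vartheta_\lambda T[P]$, modulo $\cE$. Hence
\begin{equation}\label{eq:rule}
\vartheta\,T[P]\equiv T\Big[-\frac c{1-\lambda}\,\frac{\partial P}{\partial a}-c\,\frac{\partial P}{\partial b}+(1-k)\,\frac{cP}b\Big].
\end{equation}

By \eqref{eq:shift} with $k=0$, we have $H\equiv T[a^4-(a-b)^4]$. By \eqref{eq:shift} with $k=1$, the quartic $R=c(3a^2b-3ab^2+b^3)$ satisfies $T[R]\equiv0$. Now \eqref{eq:rule} gives
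\begin{align*}
\vartheta H&\equiv\Big(2-\frac4{1-\lambda}\Big)T[R]+H_1\equiv H_1,&
\vartheta H_1&\equiv\Big(\frac2{1-\lambda}-3\Big)H_2+4H_3,\\
\vartheta H_2&\equiv-3H_4,&
\vartheta H_3&\equiv-\frac{H_4}{1-\lambda}-2\,T[ac^3],
\end{align*}
and $\vartheta H_4\equiv-3\,T[c^4]$. By \eqref{eq:shift} with $k=3$, we have $T[ac^3]\equiv-\lambda^2H_4/(1-\lambda^2)$, so that $\vartheta H_3\equiv-\frac{1+2\lambda}{1+\lambda}H_4$. Finally, \eqref{eq:S} gives $dH_4\equiv S\,d\log(1-\lambda^3)$, and $Se_1\equiv0$.
\end{proof}

\subsubsection*{The coaction}
We can now identify the part of $K_D$ that involves cube roots of unity.

\begin{proposition}\label{prop:D4}
The number $K_D$ is the period of an element of $\cH_6\setminus\cH_2$.
\end{proposition}

\begin{proof}
The form $\Omega$ is the product of $d\log\lambda$ and a pure form of weight $0$, so $H\in\cL_0^7$ by Corollary~\ref{cor:fibre}. Expand $S$ by multilinearity. In each term some $w_j$ carries the function $1$, and we use the other three as coordinates. Since $c\,dw/w=d\log(1-\lambda/w)$ for fixed $\lambda$, the same corollary gives $S\in\cL_0^3$. Also, $S$ is real and lies in $\cE$. By Lemma~\ref{lem:L0} and linear independence,
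\[
S=\sum_vs_vG_v,\qquad s_v\in\cZ_1^{3-|v|},
\]
where $v$ runs over the words of length at most $3$ in $\{0,1,-1\}$.

Integrate the system of Lemma~\ref{lem:system}, starting with $H_4$. Each integration appends a letter, and we find
\[
H\equiv\sum_{\zeta=\omega,\overline\omega}\sum_vs_vG_{v,\zeta,W'},\qquad W'=-(0,0,0)+6\,(0,1,0)-4\,(-1,0,0).
\]
The difference of the two sides is real, lies in $\cE$, and is a $\cZ_1[\pi i]$-combination of hyperlogarithms. It is therefore a $\cZ_1$-combination of hyperlogarithms with letters in $\{0,1,-1\}$. Let $W$ be obtained from $W'$ by appending the letter $0$, and choose homogeneous lifts $s_v^\fm\in\cH_1$. Integrating against $d\lambda/\lambda$ shows that $K_D=\per\xi$ with
\[
\xi=\xi_0+\sum_{\zeta=\omega,\overline\omega}\sum_vs_v^\fm\,I^\fm(0;v,\zeta,W;1),\qquad\xi_0\in\cH_2.
\]

We compute $\partial_4\xi$. It receives no contribution from $\xi_0$, and $D_4s_v^\fm=0$ for reasons of weight. If a term of \eqref{eq:Dr} removes the letter $\zeta$, its right-hand factor has a real period and does not contribute. Since $|v|\le3$, the only other term is the one that removes $W$. Thus
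\[
\partial_4\xi=\sum_{\zeta=\omega,\overline\omega}I^\fl(\zeta;W;1)\otimes\im\int_0^1\frac{S\,d\lambda}{\lambda-\zeta}.
\]
Modulo shuffles, $(0,0,0,0)$ vanishes and $(0,1,0,0)$ equals $-3\,(1,0,0,0)$. Hence, for a root of unity $z$,
\[
I^\fl(0;W;z)=18\Li_4^\fl(z)+4\Li_4^\fl(-z).
\]
This is zero for $z=1$. For $z=\zeta$, inversion and distribution give $\Li_4^\fl(-\zeta)=-\frac98\Li_4^\fl(\zeta)$. So $I^\fl(\zeta;W;1)=-\frac{27}2\Li_4^\fl(\zeta)$. Both factors of the tensor change sign when $\omega$ is replaced by $\overline\omega$, and we obtain
\[
\partial_4\xi=-27\Li_4^\fl(\omega)\otimes\frac{\sqrt3}2\int_0^1\frac{S\,d\lambda}{1+\lambda+\lambda^2}.
\]
This is non-zero because $S>0$. By Lemma~\ref{lem:tests}, $\xi\notin\cH_2$.
\end{proof}

\subsection{Arbitrary Dynkin diagrams}

It remains to combine the three cases by factorization.

\begin{theorem}\label{thm:onlyA}
Let $\Phi$ be a connected Dynkin diagram not of type $A$. There are an integer $w$ and an element $\xi\in\cH_6$ such that $\per\xi$ is a rational combination of Laurent coefficients of weight $w$ of $\cI_\Phi$ at the origin, and
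\begin{enumerate}
\item $w=4$ and $\xi\notin\cH_2$ in type $G_2$;
\item $w=6$ and $\xi\notin\cH_1$ in types $B_n$, $C_n$ $(n\geq2)$ and $F_4$;
\item $w=8$ and $\xi\notin\cH_2$ in types $D_n$ $(n\geq4)$, $E_6$, $E_7$ and $E_8$.
\end{enumerate}
If the period conjecture holds, then some coefficient of weight $w$ lies outside $\cZ_1$, and in cases (1) and (3) some coefficient of weight $w$ lies outside $\cZ_2$.
\end{theorem}

\begin{proof}
By removing one leaf at a time, we can reduce $\Phi$ to $G_2$, $B_2=C_2$ or $D_4$, respectively. By Proposition~\ref{prop:facts}(3), the Laurent coefficients for the smaller diagram occur among those of $\cI_\Phi$. They have the same weight, since each residue lowers the rank by one and raises the degree by one. The first assertion now follows from Propositions~\ref{prop:G2}, \ref{prop:B2} and~\ref{prop:D4}.

Let $N$ be $1$ or $2$. If all coefficients of weight $w$ lie in $\cZ_N$, then $\per\xi=\per\xi'$ for some $\xi'\in\cH_N$. The period conjecture gives $\xi\in\cH_N$, which proves the second assertion.
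\end{proof}

\noindent
In type $A$ all coefficients lie in $\cZ_1$ by \cite{Ter02,Bro09a,BSST14}, so the first two conclusions of Theorem~\ref{intro:onlyA} follow. We finish by showing that no fixed level serves for all $D_n$ in Theorem~\ref{thm:classical}.

\begin{theorem}\label{thm:level}
Assume the period conjecture. Let $p\le n-1$ be an odd prime and let $N$ be prime to $p$. Then some Laurent coefficient of $\cI_{D_n}$ at an integer point lies outside $\Q(\mu_N)\cZ_N$. For $n=p+1$ it can be taken to be the value at a point with positive integer coordinates.
\end{theorem}

\begin{proof}
By taking residues we may assume that $n=p+1$. Define $T$ with $n$ functions in place of four, and define $S$ as in \eqref{eq:S}. Then $S=(\lambda^{-p}-1)T[c^n]$ is positive, and it lies in $\cL_0^p$ as in the proof of Proposition~\ref{prop:D4}.

Regard the $Y^\pm(j)$ as functions on the whole of $P_{D_n}$, and consider
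\[
\varpi=\int_{P_{D_n}}\Big(\frac{Y^-(1)}{Y^+(1)}\Big)^{p-1}\frac{\Omega}{Y^-(1)\cdots Y^-(n)}.
\]
We use \eqref{eq:Omega} and the formulas $1/Y^-(j)=(1-w_j)c(w_j)$ and $Y^+(j)=\lambda Y^-(j)$. On the two halves of $P_{D_n}$, the integrand is $(1-\lambda)\prod_jc(w_j)\,dw_j/w_j$ multiplied by $\lambda^{1-p}$ and by $\lambda^{-2}$, respectively. Hence
\[
\varpi=\int_0^1\frac{(1+\lambda^{p-3})\,S\,d\lambda}{1+\lambda+\dots+\lambda^{p-1}}
=\sum_{\zeta\in\mu_p\setminus\{1\}}\frac{\zeta^2-\zeta+\zeta^{-1}-\zeta^{-2}}p\int_0^1\frac{S\,d\lambda}{\lambda-\zeta}.
\]
This number is finite and positive. By Proposition~\ref{prop:facts}, it is the value of $\cI_{D_n}$ at a point with positive integer coordinates.

The last integrals are periods of elements of $\cH$, by Lemma~\ref{lem:L0}. Their coefficients lie in the subspace $A\subseteq\Q(\mu_p)$ of elements of trace zero. So $\varpi$ is the period of a non-zero element of $\cH\otimes A$. Since $A\cap\Q(\mu_N)=A\cap\Q=0$, the period conjecture shows that $\varpi\notin\Q(\mu_N)\cZ_N$.
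\end{proof}

\begin{thebibliography}{AFPST25}

\bibitem[AFPST25]{AFPST25} N. Arkani-Hamed, H. Frost, P.-G. Plamondon, G. Salvatori and H. Thomas, \emph{Configuration spaces of finite representation type algebras}, arXiv:2512.24870.

\bibitem[AHL21a]{AHL21a} N. Arkani-Hamed, S. He and T. Lam, \emph{Stringy canonical forms}, J. High Energy Phys. (2021), no. 2, 069.

\bibitem[AHL21b]{AHL21b} N. Arkani-Hamed, S. He and T. Lam, \emph{Cluster configuration spaces of finite type}, SIGMA \textbf{17} (2021), 092.

\bibitem[AHLT23]{AHLT23} N. Arkani-Hamed, S. He, T. Lam and H. Thomas, \emph{Binary geometries, generalized particles and strings, and cluster algebras}, Phys. Rev. D \textbf{107} (2023), 066015; arXiv:1912.11764.

\bibitem[AK11]{AK11} K. Aomoto and M. Kita, \emph{Theory of hypergeometric functions}, Springer, Tokyo, 2011.

\bibitem[Ati70]{Ati70} M. F. Atiyah, \emph{Resolution of singularities and division of distributions}, Comm. Pure Appl. Math. \textbf{23} (1970), 145--150.

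\bibitem[Bro09a]{Bro09a} F. Brown, \emph{Multiple zeta values and periods of moduli spaces $\overline{\mathfrak{M}}_{0,n}$}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{42} (2009), 371--489.

\bibitem[Bro09b]{Bro09b} F. Brown, \emph{The massless higher-loop two-point function}, Comm. Math. Phys. \textbf{287} (2009), 925--958.

\bibitem[Bro12]{Bro12} F. Brown, \emph{Mixed Tate motives over $\Z$}, Ann. of Math. \textbf{175} (2012), 949--976.

\bibitem[BSST14]{BSST14} J. Broedel, O. Schlotterer, S. Stieberger and T. Terasoma, \emph{All order $\alpha'$-expansion of superstring trees from the Drinfeld associator}, Phys. Rev. D \textbf{89} (2014), 066014.

\bibitem[Che77]{Che77} K.-T. Chen, \emph{Iterated path integrals}, Bull. Amer. Math. Soc. \textbf{83} (1977), 831--879.

\bibitem[DG05]{DG05} P. Deligne and A. B. Goncharov, \emph{Groupes fondamentaux motiviques de Tate mixte}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{38} (2005), 1--56.

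\bibitem[EGJST21]{EGJST21} A. Edison, M. Guillen, H. Johansson, O. Schlotterer and F. Teng, \emph{One-loop matrix elements of effective superstring interactions: $\alpha'$-expanding loop integrands}, arXiv:2107.08009.

\bibitem[FG06]{FG06} V. Fock and A. Goncharov, \emph{Moduli spaces of local systems and higher Teichm\"uller theory}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{103} (2006), 1--211.

\bibitem[FZ03]{FZ03} S. Fomin and A. Zelevinsky, \emph{$Y$-systems and generalized associahedra}, Ann. of Math. \textbf{158} (2003), 977--1018.

\bibitem[Gla16]{Gla16} C. Glanois, \emph{Motivic unipotent fundamental groupoid of $\mathbb{G}_m\setminus\mu_N$ for $N=2,3,4,6,8$ and Galois descents}, J. Number Theory \textbf{160} (2016), 334--384.

\bibitem[Gon01]{Gon01} A. B. Goncharov, \emph{Multiple polylogarithms and mixed Tate motives}, arXiv:math/0103059.

\bibitem[Gon05]{Gon05} A. B. Goncharov, \emph{Galois symmetries of fundamental groupoids and noncommutative geometry}, Duke Math. J. \textbf{128} (2005), 209--284.

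\bibitem[HLRZ20]{HLRZ20} S. He, Z. Li, P. Raman and C. Zhang, \emph{Stringy canonical forms and binary geometries from associahedra, cyclohedra and generalized permutohedra}, arXiv:2005.07395.

\bibitem[HWZZ23]{HWZZ23} S. He, Y. Wang, Y. Zhang and P. Zhao, \emph{Notes on worldsheet-like variables for cluster configuration spaces}, SIGMA \textbf{19} (2023), 045; arXiv:2109.13900.

\bibitem[Pan15]{Pan15} E. Panzer, \emph{Algorithms for the symbolic integration of hyperlogarithms with applications to Feynman integrals}, Comput. Phys. Commun. \textbf{188} (2015), 148--166.

\bibitem[Ran89]{Ran89} R. Randell, \emph{Lattice-isotopic arrangements are topologically isomorphic}, Proc. Amer. Math. Soc. \textbf{107} (1989), 555--559.

\bibitem[Ter02]{Ter02} T. Terasoma, \emph{Selberg integrals and multiple zeta values}, Compositio Math. \textbf{133} (2002), 1--24.

\bibitem[Tos26]{Tos26} R. Tosi, \emph{Periods of hyperplane arrangements and multiple polylogarithms}, arXiv:2602.24126.

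\bibitem[Vol07]{Vol07} A. Yu. Volkov, \emph{On the periodicity conjecture for $Y$-systems}, Comm. Math. Phys. \textbf{276} (2007), 509--517.

\end{thebibliography}

\end{document}
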